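\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Hochschild cohomology of cochains via the shuffle map]
{The Hochschild cohomology ring of a singular cochain algebra via the shuffle map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuribayashi's theorem on the Hochschild cohomology ring
of the singular cochain algebra of a space with polynomial cohomology. One
pull-back along the dual of the shuffle map replaces the theory of strongly
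homotopy commutative algebras, and the product is read off from the contractions
of a Koszul complex. An appendix shows that the companion statement for spaces
with exterior mod $2$ cohomology needs a stronger hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to determine by elementary means the Hochschild
cohomology ring of the singular cochain algebra $C^*(X)=C^*(X;\K)$ of a space
whose cohomology over a field $\K$ is polynomial. Interest in such rings comes
from string topology \cite{C-S, C-J} and from their action on the derived
category of $C^*(X)$. The following is the main theorem of Kuribayashi's paper
\cite[Theorem 1.1]{K}, where it is stated for $\K=\Z/p$ and $X$ simply-connected.

\begin{thm}\label{thm:main}
Let $\K$ be a field and $X$ a space with $H^*(X;\K)\cong\K[x_1,\dots,x_n]$. Then
there is an isomorphism of graded algebras
$$
HH^*(C^*(X);C^*(X))\cong \K[x_1,\dots,x_n]\otimes\wedge(u_1^*,\dots,u_n^*),
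\qquad \deg u_i^*=1-\deg x_i .
$$
\end{thm}

In characteristic two the $x_i$ may have odd degree, and the relations
$(u_i^*)^2=0$ are part of the assertion.

The proof in \cite{K} has three ingredients. The formality of $C^*(X)$ is taken
from Munkholm \cite[7.1]{Mun}, the invariance of the Hochschild cohomology ring
is taken from \cite[3.4]{F-M-T}, and the cup product is computed by constructing
a diagonal map on a Koszul--Tate resolution. The difficulty lies in the first
ingredient, because cocycles representing the $x_i$ need not commute.

The known remedy goes back to Stasheff and Halperin \cite{S-H}. One places the
cocycles in different factors of $C^*(X)^{\otimes n}$, where they commute, and
returns to $C^*(X)$ by a product which is multiplicative up to coherent
homotopies. To obtain that product, one has to invert the dual of the shuffle map
as an $A_\infty$-morphism, or else write down the higher homotopies; see
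\cite{Mun, Franz}. In the language of operads, one uses the $E_2$-structure of
the cochains. For generators of even degree, Horel \cite{Horel} proves the
stronger property of $E_2$-formality by obstruction theory. The strict argument
closest to ours is that of Notbohm and Ray \cite[\S4]{N-R}, who use the dual of
the shuffle map for $X=({\mathbb C}P^\infty)^n$. There the space is already a
product with one generator in each factor.

We keep the idea of separating the generators, but invert nothing. The dual of
the shuffle map is \emph{surjective}, so its ordinary pull-back is again a
quasi-isomorphism, and the diagonal $X\to X^n$ does the rest. Pulling back a
surjective quasi-isomorphism is a familiar device \cite{Brown}. Here it proves
formality in a few lines, for all fields at once, with no higher homotopies,
operads or spectral sequences. The other two ingredients are standard homological
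algebra. They become short when the cup product is viewed as composition, and we
prove them as well. Thus Theorem \ref{thm:main} rests only on textbook properties
of semi-free modules, the Koszul complex and the shuffle map.

The paper \cite{K} also treats simply-connected spaces $M$ with
$H^*(M;\Z/2)\cong\wedge(y_1,\dots,y_l)$ and $Sq^1=0$. According to
\cite[Theorem 1.3]{K}, the Hochschild cohomology of $C^*(M;\Z/2)$ then has
associated graded algebra
\begin{equation}\label{eq:ext}
\wedge(y_1,\dots,y_l)\otimes\Z/2[\nu_1^*,\dots,\nu_l^*],
\qquad \deg\nu_i^*=1-\deg y_i,
\end{equation}
with a specified Batalin--Vilkovisky operator. We do not reprove that statement,
because it fails in this generality.

\begin{prop}\label{prop:example}
There is a simply-connected closed manifold $M$ whose mod $2$ cohomology is an
exterior algebra with $Sq^1=0$, and for which $HH^*(C^*(M;\Z/2);C^*(M;\Z/2))$ is
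not isomorphic to \eqref{eq:ext} even as a graded vector space.
\end{prop}

Section 2 contains the homological algebra. In Section 3 we form the pull-back
and prove Theorem \ref{thm:main}. Proposition \ref{prop:example} is proved in the
Appendix, on which Sections 2 and 3 do not depend.

\section{The cup product as a composition product}

Let $A$ be a differential graded (DG) algebra over $\K$ and put
$A^e=A\otimes A^{op}$. A DG module over a DG algebra $R$ is \emph{semi-free} if
it is the union of DG submodules $0=P_0\subset P_1\subset\cdots$ such that each
$P_{k+1}/P_k$ is $R$-free on a basis of cocycles. If $P$ is semi-free, then
$\Hom_R(P,-)$ and $-\otimes_RP$ preserve quasi-isomorphisms, and any two
semi-free resolutions of a module are homotopy equivalent \cite[\S6]{F-H-T}.

The bar resolution $\e:\B\to A$ is semi-free over $A^e$. By definition,
$HH^*(A;A)$ is the cohomology of $\Hom_{A^e}(\B,A)$ with the product
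$f\smile g=(f\otimes g)D$, where $D:\B\to\B\otimes_A\B$ is deconcatenation. For a
cocycle $g$, the endomorphism $\tilde g=(1\otimes g)D$ of $\B$ is a cocycle with
$\e\tilde g=g$ and $f\tilde g=f\smile g$. So the quasi-isomorphism
$\e_*:\End_{A^e}(\B)\to\Hom_{A^e}(\B,A)$ carries composition to the cup product
in cohomology. Since homotopy equivalent modules have isomorphic algebras of
homotopy classes of endomorphisms, we get the usual description
\begin{equation}\label{eq:yoneda}
HH^*(A;A)\cong H(\End_{A^e}(P))\quad\text{as graded algebras,}
\end{equation}
for every semi-free resolution $P\to A$ over $A^e$.

\begin{lem}[cf.\ {\cite[3.4]{F-M-T}}]\label{lem:inv}
If there is a quasi-isomorphism of DG algebras $B\to A$, then
$HH^*(B;B)\cong HH^*(A;A)$ as graded algebras.
\end{lem}

\begin{proof}
Take a semi-free resolution $P\to B$ over $B^e$. The $A^e$-module
$Q=A^e\otimes_{B^e}P$ is semi-free. As $B^e\to A^e$ is a quasi-isomorphism, so is
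the natural map $\eta:P\to Q$. Hence the $A^e$-linear extension $Q\to A$ of
$P\to B\to A$ is a semi-free resolution. The morphism of DG algebras
$$
\End_{B^e}(P)\longrightarrow\End_{A^e}(Q)=\Hom_{B^e}(P,Q),
\qquad g\mapsto 1\otimes g,
$$
is the map $\Hom_{B^e}(P,\eta)$, and so is a quasi-isomorphism. Now apply
\eqref{eq:yoneda}.
\end{proof}

From now on $H=\K[x_1,\dots,x_n]$ is a graded commutative polynomial algebra with
zero differential. Thus either all $\deg x_i$ are even or $\K$ has
characteristic two, and no sign arises from moving an $x_i$.

\begin{prop}\label{prop:koszul}
As a graded algebra, $HH^*(H;H)\cong H\otimes\wedge(u_1^*,\dots,u_n^*)$, where
$\deg u_i^*=1-\deg x_i$.
\end{prop}

\begin{proof}
Put $z_i=x_i\otimes1-1\otimes x_i$, so that $H^e=(H\otimes 1)[z_1,\dots,z_n]$.
Let $P=H^e\otimes\wedge(u_1,\dots,u_n)$ with $\deg u_i=\deg x_i-1$, and let
$\partial_i=\partial/\partial u_i$ be the $H^e$-linear contraction of $P$. These
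operators satisfy $\partial_i^2=0$ and
$\partial_i\partial_j=-\partial_j\partial_i$. With the differential
$d=\sum_jz_j\partial_j$, the module $P$ is the Koszul complex of the regular
sequence $z_1,\dots,z_n$. It is therefore a semi-free resolution $\e:P\to H$.

Each $\partial_i$ anticommutes with $d$. Hence there is a morphism of DG algebras
$$
\rho:\bigl(H\otimes\wedge(u_1^*,\dots,u_n^*),0\bigr)\longrightarrow\End_{H^e}(P),
\qquad \rho(x_i)=x_i\otimes1,\quad\rho(u_i^*)=\partial_i .
$$
Compose it with the quasi-isomorphism $\e_*:\End_{H^e}(P)\to\Hom_{H^e}(P,H)$. For
$h\in H$ and $I\subset\{1,\dots,n\}$, the map $\e_*\rho(hu_I^*)$ sends the
monomial $u_I$ to $\pm h$ and every other monomial $u_J$ to zero. So $\e_*\rho$
is bijective, $\rho$ is a quasi-isomorphism, and \eqref{eq:yoneda} gives the
result.
\end{proof}

\section{A pull-back along the dual of the shuffle map}

We use normalized singular chains and cochains. By Lemma \ref{lem:inv}, the
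unnormalized cochain algebra has the same Hochschild cohomology ring. Recall that
$C_*(X)$ is a DG coalgebra whose counit is the unit cochain $1\in C^0(X)$. The
shuffle map
$$
\nabla:C_*(X_1)\otimes\dots\otimes C_*(X_n)\longrightarrow
C_*(X_1\times\dots\times X_n)
$$
is natural, and it is the obvious identification when all the spaces but one are
points. It is a quasi-isomorphism, it is injective because the Alexander--Whitney
map is a left inverse, and it is a morphism of DG coalgebras; see
\cite[Theorem 2.1a]{E-ML}, \cite[(17.6)]{E-M} or \cite[\S4(b)]{F-H-T}. Its dual
$$
q:C^*(X^n)\longrightarrow E:=\Hom(C_*(X)^{\otimes n},\K)
$$
is thus a \emph{surjective quasi-isomorphism of DG algebras}.

\begin{prop}\label{prop:formal}
If $H^*(X;\K)=H=\K[x_1,\dots,x_n]$, then there are quasi-isomorphisms of DG
algebras $H\xleftarrow{\ \alpha\ }B\xrightarrow{\ \beta\ }C^*(X)$.
\end{prop}

\begin{proof}
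Choose cocycles $a_i\in C^*(X)$ representing the $x_i$, and let $p_i:X^n\to X$ be
the projections. By the naturality of $\nabla$,
$$
q(p_i^*a_i)=1\otimes\dots\otimes a_i\otimes\dots\otimes1\in E,
$$
with $a_i$ in the $i$th place. These cocycles commute in $E$, since they occupy
different tensor factors. So $x_i\mapsto q(p_i^*a_i)$ defines a morphism of DG
algebras $\varphi:H\to E$. Let $\delta:X\to X^n$ be the diagonal, and set
$$
B=\{(h,c)\in H\times C^*(X^n)\mid\varphi(h)=q(c)\},\qquad
\alpha(h,c)=h,\qquad\beta(h,c)=\delta^*c .
$$
Then $B$ is a DG algebra, and $\alpha$ and $\beta$ are morphisms of DG algebras.
The map $\alpha$ is surjective because $q$ is, and its kernel is $\ker q$, which
is acyclic. Hence $\alpha$ is a quasi-isomorphism.

The cocycle $(x_i,p_i^*a_i)\in B$ is sent to $x_i$ by $\alpha$ and to $a_i$ by
$\beta$. The algebra endomorphism $H(\beta)H(\alpha)^{-1}$ of $H$ therefore fixes
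every generator. It is the identity, so $\beta$ is a quasi-isomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:inv} to the maps $\beta$ and $\alpha$ of Proposition
\ref{prop:formal}, and then use Proposition \ref{prop:koszul}:
\[
HH^*(C^*(X);C^*(X))\cong HH^*(B;B)\cong HH^*(H;H)
\cong H\otimes\wedge(u_1^*,\dots,u_n^*).\qedhere
\]
\end{proof}

\section{Appendix: a space with exterior cohomology}

Here we prove Proposition \ref{prop:example}. The example was suggested by the
link between iterated Massey products and higher Bockstein operations
\cite{Kraines}, which the condition $Sq^1=0$ does not control. We write $LY$ for
the free loop space of $Y$ and $\sigma$ for the suspension isomorphism. On a
finite complex with torsion-free cohomology, Newton's identities give the total
Chern class of a $K$-theory class $\xi$ as
\begin{equation}\label{eq:newton}
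c(\xi)=\exp\Bigl(\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\ch_k\xi\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:example}]
\emph{Step 1: the manifold.}
Put $N=SU(3)$ and $G=SU(8)$. Let $\lambda\in\widetilde K(\Sigma N)$ be the reduced
class of the bundle clutched by the identity of $N$. Its Chern classes $c_2$ and
$c_3$ are suspensions of generators of $H^*(N;\Z)=\wedge(e_3,e_5)$. With suitable
signs for the generators, $\lambda$ and its complex conjugate satisfy
$$
\ch\lambda=\sigma(e_3+\tfrac12e_5),\qquad\ch\bar\lambda=\sigma(e_3-\tfrac12e_5).
$$
By Bott periodicity, the class
$\lambda\times\bar\lambda+\bar\lambda\times\lambda$ on $\Sigma N\wedge\Sigma N$
gives, up to sign, a class $\xi\in\widetilde K(N\wedge N)$ with
$$
\ch\xi=2\,e_3\times e_3-\tfrac12\,e_5\times e_5 .
$$
Formula \eqref{eq:newton} yields
$$
c(\xi)=(1+4\,e_3\times e_3)(1-12\,e_5\times e_5)\equiv1\pmod4 .
$$
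Since $c_1(\xi)=0$ and $\dim(N\wedge N)=16$, the class $\xi$ is represented by a
based map $f:N\wedge N\to BG$. Let $M$ be the principal $G$-bundle classified by
the composite $f':N\times N\to N\wedge N\to BG$. It is a simply-connected closed
manifold of dimension $79$.

The exterior generators of $H^*(G;\Z/4)$ transgress to the Chern classes, which
vanish mod $4$. So these generators extend to $M$. By the Leray--Hirsch theorem,
$H^*(M;\Z/2)$ has a basis consisting of the square-free monomials in eleven
classes $y_i$ of odd degrees $n_i$, four from $N\times N$ and seven from $G$.
Each $y_i$ lifts to $\Z/4$, so the derivation $Sq^1$ vanishes identically.
Moreover $y_i^2=Sq^1Sq^{n_i-1}y_i=0$. Thus
$H^*(M;\Z/2)=\wedge(y_1,\dots,y_{11})$.

\smallskip
\emph{Step 2: an odd Chern class.}
Put $T={\mathbb C}P^2$. The standard based map $j:\Sigma T\to N$ induces
isomorphisms on integral cohomology in degrees $3$ and $5$ \cite[Chapter IV]{S-E}.
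Let $g:T\wedge T\to\Omega^2BG$ be the double adjoint of $f\circ(j\wedge j)$. Its
composite with $\Omega^2BG\to\Omega^2BSU\simeq BU$ represents the class $\zeta$
which corresponds to $(j\wedge j)^*\xi$ under Bott periodicity. If $w$ generates
$H^4(T\wedge T;\Z)$, then $w^2$ generates $H^8(T\wedge T;\Z)$, and
$\ch\zeta=\pm2w\pm\frac12w^2$. By \eqref{eq:newton},
$c_4(\zeta)=(2\pm3)w^2$. Hence $g^*$ is non-zero on $H^8(-;\Z/2)$.

\smallskip
\emph{Step 3: a spectral sequence which does not collapse.}
From now on the coefficients are $\Z/2$. The space $Z=LBG$ is simply-connected,
and $\Omega Z\simeq LG$. For a based map $h:Y\to Z$ with $Y$ connected, consider
the fibration $\Omega Z\to F_h\to Y$, where $F_h$ is the homotopy fibre of $h$.
Call $h$ \emph{collapsing} if its Serre spectral sequence collapses at
$E_2=H^*(Y)\otimes H^*(\Omega Z)$, or equivalently if
$H^*(F_h)\to H^*(\Omega Z)$ is onto. For a based map $k:Y'\to Y$ of connected
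spaces we have:
\begin{itemize}
\item[(a)] If $h$ is collapsing, then so is $hk$, because
$\Omega Z\to F_h$ factors through $F_{hk}$.
\item[(b)] If $hk$ is collapsing and $k^*$ is injective, then $h$ is collapsing.
Indeed, the map of $E_2$-terms is injective, so the differentials for $h$ vanish
one after another.
\end{itemize}

Suppose that $Lf':L(N\times N)\to Z$ were collapsing. Define
$$
k:\Sigma T\times T\to L(N\times N),\qquad k(z,v)(s)=(j(z),j[v,s]).
$$
The loop $Lf'(k(z,v))$ is $s\mapsto f(j(z)\wedge j[v,s])$. Hence
$Lf'\circ k=h\circ\pi$, where $\pi:\Sigma T\times T\to\Sigma(T\wedge T)$ is the
quotient map and $h:\Sigma(T\wedge T)\to\Omega BG\subset Z$ is the map with
adjoint
$$
g':T\wedge T\xrightarrow{\ g\ }\Omega^2BG\longrightarrow\Omega Z .
$$
As $\pi^*$ is injective, (a) and (b) show that $h$ is collapsing. The map $g'$
factors through $\Omega h$, so it becomes null-homotopic in $F_h$. Since
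$H^*(F_h)\to H^*(\Omega Z)$ is onto, $g'^*$ vanishes in positive degrees.

On the other hand, the evaluation fibration $\Omega BG\to Z\to BG$ has a section,
so it splits after looping, and $H^*(\Omega Z)\to H^*(\Omega^2BG)$ is onto. Thus
$g^*$ vanishes in positive degrees, contrary to Step 2. We conclude that $Lf'$ is
not collapsing.

\smallskip
\emph{Step 4: a dimension count.}
The homotopy fibre of $Lf'$ is $LM$. We have
$LSU(r)\simeq SU(r)\times\Omega SU(r)$, and $H_*(\Omega SU(r))$ is polynomial on
generators of degrees $2,4,\dots,2r-2$ \cite{Bott}. So the $E_2$-term
$H^*(LN\times LN)\otimes H^*(LG)$ has Poincar\'e series
$$
\sum_m b_mt^m=\prod_{i=1}^{11}\frac{1+t^{n_i}}{1-t^{n_i-1}} .
$$
By Step 3, $\dim H_m(LM)<b_m$ for some $m$. For a simply-connected closed
manifold of dimension $d$, there is an isomorphism of vector spaces
$$
HH^{d-m}(C^*(M);C^*(M))\cong H_m(LM),
$$
by \cite{J} and \cite[Theorem 13]{F-T-V}. Here $d=\sum_in_i$, so the monomial
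$y_I\prod_i(\nu_i^*)^{r_i}$ of \eqref{eq:ext} has degree
$d-\sum_{i\notin I}n_i-\sum_ir_i(n_i-1)$. Therefore \eqref{eq:ext} has dimension
exactly $b_m$ in degree $d-m$, while the Hochschild cohomology has smaller
dimension.
\end{proof}

\begin{rem}
The step of \cite{K} contradicted by this example is the collapse of the
Eilenberg--Moore spectral sequence for $LM$, in the form in which it is quoted
from \cite{Smith} in the proof of \cite[Proposition 3.3]{K}. The example does not
affect the calculation of the Batalin--Vilkovisky operator on the $E_2$-term in
\cite[\S4]{K}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bott} R. Bott, The space of loops on a Lie group,
Michigan Math. J. 5 (1958), 35--61.

\bibitem{Brown} K. S. Brown, Abstract homotopy theory and generalized sheaf
cohomology, Trans. Amer. Math. Soc. 186 (1973), 419--458.

\bibitem{C-S} M. Chas and D. Sullivan, String topology, arXiv:math/9911159.

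\bibitem{C-J} R. L. Cohen and J. D. S. Jones, A homotopy theoretic realization of
string topology, Math. Ann. 324 (2002), 773--798.

\bibitem{E-ML} S. Eilenberg and S. Mac Lane, On the groups $H(\Pi,n)$, II,
Ann. of Math. 60 (1954), 49--139.

\bibitem{E-M} S. Eilenberg and J. C. Moore, Homology and fibrations I,
Comment. Math. Helv. 40 (1966), 199--236.

\bibitem{F-H-T} Y. F\'elix, S. Halperin and J.-C. Thomas, Rational Homotopy
Theory, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{F-M-T} Y. F\'elix, L. Menichi and J.-C. Thomas, Gerstenhaber duality in
Hochschild cohomology, J. Pure Appl. Algebra 199 (2005), 43--59.

\bibitem{F-T-V} Y. F\'elix, J.-C. Thomas and M. Vigu\'e-Poirrier, The Hochschild
cohomology of a closed manifold, Publ. Math. IH\'ES 99 (2004), 235--252.

\bibitem{Franz} M. Franz, The cohomology rings of homogeneous spaces,
arXiv:1907.04777.

\bibitem{Horel} G. Horel, $E_2$-formality via obstruction theory,
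arXiv:2407.16236.

\bibitem{J} J. D. S. Jones, Cyclic homology and equivariant homology,
Invent. Math. 87 (1987), 403--423.

\bibitem{Kraines} D. Kraines, The kernel of the loop suspension map,
Illinois J. Math. 21 (1977), 91--108.

\bibitem{K} K. Kuribayashi, The Hochschild cohomology ring of the singular
cochain algebra of a space, arXiv:1006.0884.

\bibitem{Mun} H. J. Munkholm, The Eilenberg--Moore spectral sequence and strongly
homotopy multiplicative maps, J. Pure Appl. Algebra 5 (1974), 1--50.

\bibitem{N-R} D. Notbohm and N. Ray, On Davis--Januszkiewicz homotopy types I;
formality and rationalisation, Algebr. Geom. Topol. 5 (2005), 31--51.

\bibitem{Smith} L. Smith, The Eilenberg--Moore spectral sequence and the mod $2$
cohomology of certain free loop spaces, Illinois J. Math. 28 (1984), 516--522.

\bibitem{S-H} J. Stasheff and S. Halperin, Differential algebra in its own rite,
Proc. Adv. Study Inst. on Algebraic Topology (Aarhus, 1970), vol. III, 567--577.

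\bibitem{S-E} N. E. Steenrod and D. B. A. Epstein, Cohomology Operations,
Annals of Mathematics Studies 50, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
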